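\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\minisec}[1]{\bigskip\noindent\textbf{#1.~~}}
\newcommand{\mech}{\mathcal{M}}
\newcommand{\vK}{\mathbf{v}_K}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\EFoo}{\ensuremath{\mathrm{EF}^1_1}}
\newcommand{\tick}{\textsc{Tickets}}

\title{Wooden Spoons for Fair Division:\\
Maximum Nash Welfare Has RAT-Degree $n-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
No cake-cutting mechanism is truthful, envy-free and Pareto optimal. Hartman, Segal-Halevi and Tao (2025) measure how close a mechanism comes to truthfulness by its \emph{RAT-degree}: the least number of other agents whose reports a manipulator must know in order to have a lie that sometimes helps and never hurts. With $n$ agents, the best degree short of truthfulness is $n-1$. They attained this degree with a proportional and Pareto optimal mechanism, left the envy-free case open, and conjectured that maximizing Nash welfare has degree $n-1$.

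We prove the conjecture for every tie-breaking rule. Our approach adapts the \emph{golden tickets} and \emph{wooden spoons} of non-obviously manipulable mechanism design to opponents whose reports are partly known. We show that any lie that can be profitable is punished by a single opponent who repeats the lie and adds a small multiple of the liar's true valuation. For indivisible goods we plant tickets and spoons in the mechanism. This gives a deterministic mechanism of degree at least $n-1$ that is fractionally Pareto optimal (fPO), proportional up to one good, and envy-free up to adding one good and removing one. For envy-freeness up to one good (EF1) the answer changes: with sufficiently many goods, the best degree of an EF1 and fPO mechanism lies between $\lceil (n-1)/5\rceil$ and $\lceil n/2\rceil$.
\end{abstract}

\section{Introduction}

Suppose that a heterogeneous divisible resource, a \emph{cake}, is to be shared by $n$ agents with private valuations, and that money cannot be used. The standard solution maximizes the \emph{Nash welfare}, the product of the agents' utilities. The result is envy-free and Pareto optimal, and it is a competitive equilibrium from equal incomes \cite{EG59,SS19}. It is also manipulable. An agent who is alone in liking some part of the cake can understate its worth, still receive all of it, and be compensated elsewhere. Changing the rule does not help, since no deterministic mechanism is truthful and proportional even for two agents \cite{BST23}.

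But how much must an agent know before such a lie is free of risk? If someone else likes the same part of the cake, understating its worth may lose it. Hartman, Segal-Halevi and Tao \cite{HST25} made this question precise. The \emph{RAT-degree} of a mechanism (RAT stands for risk-avoiding truthfulness) is the least $k$ such that, given suitable reports of $k$ other agents, some agent has a lie that never hurts and sometimes helps, whatever the remaining agents report. Truthful mechanisms have degree $n$. Degree $n-1$ means that a single unknown opponent makes every profitable lie risky.

Can a fair and efficient mechanism reach degree $n-1$? Hartman et al.\ construct one that is proportional and Pareto optimal. They leave open whether proportionality can be strengthened to envy-freeness, and conjecture that the maximum Nash welfare mechanism has degree $n-1$. For indivisible goods, they construct a mechanism of degree $n-1$ that is envy-free up to one good (EF1), without a guarantee of Pareto optimality.

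\minisec{Our Contributions and Techniques}
Our starting point is the work of de Keijzer, Sch\"afer, Tsikiridis and Ventre \cite{dKSTV25} on budget-feasible procurement. Following Archbold, de Keijzer and Ventre \cite{AdKV24}, they obtain incentive guarantees from a few special profiles of an agent's opponents: a \emph{golden ticket} at which her report is treated as well as possible, and a \emph{wooden spoon} at which it is treated badly. We carry this idea over to the RAT-degree. Two difficulties are new. Only the unknown opponents, possibly just one, can be used to build the special profile. Moreover, the lie must do strictly worse than the truth at that same profile. We obtain three main results.

\begin{description}
\item[Main Result 1:] The maximum Nash welfare mechanism for cake cutting has RAT-degree exactly $n-1$, for every $n\ge2$ and every tie-breaking rule (Theorem~\ref{thm:nash}).
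\end{description}

This proves the conjecture of \cite{HST25}, and the degree is optimal among envy-free and Pareto optimal mechanisms. The Nash objective fixes all reported utilities, so we cannot reserve special outcomes for special profiles. We show instead that the wooden spoons are already present. If an agent with valuation $v$ reports $v'$, we let the unknown opponent report $v'+\varepsilon v$. He then competes for the same goods as the liar and takes those she likes best. When she is truthful, he moves away from those goods as their prices rise. We prove that if this fails to punish the lie for every small $\varepsilon$, then the lie is not profitable against any report at all.

\begin{description}
\item[Main Result 2:] For indivisible goods there is a deterministic mechanism of degree at least $n-1$ that is fractionally Pareto optimal (fPO), proportional up to one good, and envy-free up to adding one good and removing one (Theorem~\ref{thm:ef11}). There is also an EF1 and fPO mechanism of degree at least $\lceil (n-1)/5\rceil$ (Theorem~\ref{thm:ef1}).
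\end{description}

Here the designer has a choice among acceptable allocations, and we use it to plant tickets and spoons. A general template reduces the design problem to finding, for each lie, two acceptable allocations that separate it from the truth.

\begin{description}
\item[Main Result 3:] If there are more than $3n/2$ goods, no deterministic EF1 and fPO mechanism has degree above $\lceil n/2\rceil$ (Theorem~\ref{thm:upper}).
\end{description}

Thus the optimal degree for EF1 and fPO is linear in $n$ but far from $n-1$, although $n-1$ is attainable for EF1 alone, for fPO with slightly weaker fairness, and for divisible goods. We do not determine the constant between $1/5$ and $1/2$.

\minisec{Related Work}
Risk-avoiding truthfulness originates with Bu, Song and Tao \cite{BST23}, who give an envy-free cake-cutting mechanism with no risk-free manipulation when nothing is known about the others. The closest work to ours is \cite{HST25}. Its fair mechanisms of degree $n-1$ read a priority order off the numerical details of the reports, and our template for indivisible goods borrows this way of encoding instructions. Our first result needs no such device. The RAT-degree has recently also been studied for combinatorial auctions \cite{OneShort26}.

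Golden tickets and wooden spoons were devised for \emph{non-obvious manipulability} \cite{TM20}, which compares best and worst cases over the reports of all opponents. Ortega and Segal-Halevi \cite{OS22} study this notion for cake cutting. Psomas and Verma \cite{PV22} turn EF1 algorithms into non-obviously manipulable mechanisms while preserving fPO, by arranging that prescribed allocations occur at some profiles. Both papers use opponents who copy the manipulator's true valuation. These guarantees do not cover a manipulator who knows some of the reports.

Manipulation of the Nash mechanism has also been measured by the size of the possible gain, which is at most a factor of two in linear Fisher markets \cite{CDZZ12}. That bound does not say whether a gain can be had without risk. Our comparison of equilibria uses the familiar gross substitutes argument of tracking the money spent on goods whose prices rise; see \cite{SS19} for related monotonicity results. For indivisible goods we rely on existence and rounding results from \cite{BKV18,BK19,FSV20}.

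\section{Model and Preliminaries}\label{sec:model}

There is a set $N=\{1,\dots,n\}$ of $n\ge2$ agents. Each has a non-negative additive valuation that is not identically zero. A deterministic mechanism $\mech$ maps each profile of reported valuations to an allocation, and $\mech_i$ denotes the share of agent $i$.

\minisec{RAT-Degree}
A \emph{lie with $k$ known agents} consists of an agent $i$, her valuation $v$, a report $v'\neq v$, a set $K\subseteq N\setminus\{i\}$ of size $k$, and reports $\vK$ of the agents in $K$. The remaining $n-1-k$ agents are \emph{unknown}. If they report $\bw$, we write $(v,\bw,\vK)$ and $(v',\bw,\vK)$ for the two resulting profiles. The gain from the lie is
\[
\Delta(\bw)=v\bigl(\mech_i(v',\bw,\vK)\bigr)-v\bigl(\mech_i(v,\bw,\vK)\bigr).
\]
The lie is \emph{profitable} if $\Delta(\bw)>0$ for some $\bw$. We call $\bw$ a \emph{wooden spoon} for the lie if $\Delta(\bw)<0$. A lie is \emph{safe} if it has no wooden spoon.

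\begin{definition}[\cite{HST25}]
The \emph{RAT-degree} of $\mech$ is the least $k\in\{0,\dots,n-1\}$ for which some lie with $k$ known agents is safe and profitable. It is $n$ if there is no such $k$, that is, if $\mech$ is truthful.
\end{definition}

A safe and profitable lie remains so if we fix one more report as in a profitable $\bw$. Hence the degree is at least $k+1$ if and only if every profitable lie with exactly $k$ known agents has a wooden spoon.

\minisec{Cake Cutting}
The cake is $[0,1]$, and valuations have piecewise constant densities with finitely many pieces. An allocation gives the agents disjoint finite unions of intervals $X_1,\dots,X_n$. It is \emph{envy-free} if $v_a(X_a)\ge v_a(X_b)$ for all $a,b$, and \emph{proportional} if $v_a(X_a)\ge v_a([0,1])/n$ for all $a$. It is \emph{Pareto optimal} if no allocation is weakly better for everyone and strictly better for someone. A \emph{Nash mechanism} is any mechanism that always maximizes $\prod_a v_a(X_a)$ for the reported valuations.

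Given finitely many valuations, cut the cake into a finite set $M$ of intervals on which all their densities are constant. We call these intervals \emph{goods}. The utilities depend only on the fractions $x_{ag}$ of each good $g$ given to each agent $a$, through $v_a(x_a)=\sum_g v_a(g)x_{ag}$. Conversely, every $x\ge0$ with $\sum_a x_{ag}\le1$ for all $g$ comes from an allocation of the cake.

\minisec{Market Equilibria}
An \emph{equilibrium} $(p,x)$ of a profile consists of prices $p\in\mathbb{R}^M_{\ge0}$ and a fractional allocation $x$ such that, with $U_a=v_a(x_a)$,
\begin{equation}\label{eq:eq}
\sum_{g}p_gx_{ag}=1,\qquad
p_g\Bigl(1-\sum_b x_{bg}\Bigr)=0,\qquad
v_a(g)\le U_a\,p_g
\qquad\text{for all } a\in N,\ g\in M .
\end{equation}
By the theorem of Eisenberg and Gale \cite{EG59}, every $x$ that maximizes Nash welfare is part of an equilibrium. For rational valuations there is an equilibrium with rational prices \cite{Eaves76}.

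We use the following consequences of \eqref{eq:eq}. The prices sum to $n$, every $U_a$ is positive, and every good that someone values has a positive price. Multiplying the third condition by $x_{ag}$ and summing over $g$ shows that $v_a(g)=U_ap_g$ whenever $x_{ag}>0$. Also $v_a(x_b)\le U_a$, so $x$ is envy-free. Rescaling a valuation does not change the equilibria.

Agent $a$ \emph{buys} $g$ if $p_gx_{ag}>0$. Good $g$ is \emph{tight} for $a$ if $p_g>0$ and $v_a(g)=U_ap_g$. Agents buy only tight goods. Two agents with the same valuation have the same utility, by envy-freeness, and hence the same tight goods. For $H\subseteq M$ we write $p(H)=\sum_{g\in H}p_g$, and we let $s^p_a(H)=\sum_{g\in H}p_gx_{ag}$ be the amount that $a$ spends on $H$ in $(p,x)$.

\minisec{Indivisible Goods}
In this model $M$ is a fixed set of $m$ goods, valuations have rational values, and an allocation is a partition $(A_1,\dots,A_n)$ of $M$. It satisfies
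\begin{itemize}\itemsep0pt
\item \emph{EF1} if for all $a,b$ there is $h\in M$ with $v_a(A_a)\ge v_a(A_b\setminus\{h\})$;
\item \EFoo{} if for all $a,b$ there are $g,h\in M$ with $v_a(A_a\cup\{g\})\ge v_a(A_b\setminus\{h\})$;
\item \emph{PROP1} if for every $a$ there is $g\in M$ with $v_a(A_a\cup\{g\})\ge v_a(M)/n$;
\item \emph{fPO} if no fractional allocation is weakly better for everyone and strictly better for someone.
\end{itemize}
An allocation is fPO if and only if there are weights $\lambda_a>0$ such that each good $g$ goes to an agent maximizing $\lambda_av_a(g)$; see, e.g., \cite{SS22}. Every instance with non-negative additive valuations has an EF1 and fPO allocation \cite{BKV18}. We also apply this fact to subsets of the goods, on which some valuations may vanish.

\section{Wooden Spoons for Maximum Nash Welfare}\label{sec:nash}

This section proves the conjecture of \cite{HST25}.

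\begin{theorem}\label{thm:nash}
For every $n\ge2$, every Nash mechanism for cake cutting has RAT-degree $n-1$.
\end{theorem}

Section~\ref{sec:prices} gives the tool we use to compare equilibria. Section~\ref{sec:spoon} constructs a wooden spoon for every lie outside a special class, and Section~\ref{sec:rigid} shows that the lies in this class are never profitable.

\subsection{Comparing Two Equilibria}\label{sec:prices}

When the prices of some goods rise, the additional money must come from agents whose reports changed.

\begin{lemma}\label{lem:money}
Let $(p,x)$ and $(q,y)$ be equilibria of two profiles on the same goods. Let $\lambda\ge1$ and $H=\{g: p_g>\lambda q_g\}$.
\begin{enumerate}\itemsep0pt
\item[(a)] If agent $a$ has the same valuation in both profiles and buys a good of $H$ in $(p,x)$, then every good that is tight for $a$ in $(q,y)$ lies in $H$.
\item[(b)] If $H\ne\emptyset$ and all agents outside $D\subseteq N$ have the same valuation in both profiles, then
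$\sum_{a\in D}s^p_a(H)>\sum_{a\in D}s^q_a(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $U=v_a(x_a)$ and $V=v_a(y_a)$, and let $a$ buy $g\in H$ in $(p,x)$. Then $\lambda Uq_g<Up_g=v_a(g)\le Vq_g$, so $V>\lambda U$. If $h$ is tight for $a$ in $(q,y)$, then $Up_h\ge v_a(h)=Vq_h>\lambda Uq_h$. Hence $h\in H$.

For (b), let $a\notin D$. By (a), either $s^p_a(H)=0$ or $s^q_a(H)=1$. In both cases $s^p_a(H)\le s^q_a(H)$. The total amounts spent on $H$ are $p(H)$ and $q(H)$, and $p(H)>q(H)$. The claim follows.
\end{proof}

\subsection{Constructing the Wooden Spoon}\label{sec:spoon}

Fix a Nash mechanism and a lie $(i,v,v',K,\vK)$ with $n-2$ known agents. Let $j$ be the unknown agent. Fix a set $M$ of goods on which the densities of $v$, $v'$ and $\vK$ are constant.

\begin{definition}\label{def:rigid}
The lie is \emph{rigid} if there are an equilibrium $(q,y)$ of $(v',v',\vK)$ and numbers $\alpha,\alpha'>0$ such that
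\[
v(g)\le\alpha q_g\quad\text{and}\quad v'(g)\le\alpha'q_g\qquad\text{for all }g\in M,
\]
with equality in both on the set $C$ of goods bought by $i$ or $j$.
\end{definition}

In words, the purchases of two agents who both report $v'$ would also be optimal for two agents with valuation $v$.

\begin{lemma}\label{lem:spoon}
If the lie is not rigid, then $w_\varepsilon=v'+\varepsilon v$ is a wooden spoon for it for all sufficiently small $\varepsilon>0$.
\end{lemma}

\begin{proof}
Suppose that $\Delta(w_\varepsilon)\ge0$ along a sequence $\varepsilon\downarrow0$. We show that the lie is rigid. Let $(p^\varepsilon,x^\varepsilon)$ and $(q^\varepsilon,y^\varepsilon)$ be equilibria containing the mechanism's outputs at $(v,w_\varepsilon,\vK)$ and $(v',w_\varepsilon,\vK)$, respectively. Prices and allocations are bounded, so we may pass to a subsequence along which both converge. The conditions \eqref{eq:eq} are preserved in the limit. We obtain an equilibrium $(p,x)$ of $(v,v',\vK)$ and an equilibrium $(q,y)$ of $(v',v',\vK)$, with $v(x_i)\le v(y_i)$. Put
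\[
\alpha=v(x_i),\qquad
\beta=\max\{v(g)/q_g : i \text{ buys } g \text{ in }(q,y)\}.
\]
By \eqref{eq:eq}, $\alpha>0$ and $v(g)\le\alpha p_g$ for all $g$.

\smallskip
\textbf{Step 1: $\alpha\le v(y_i)\le\beta$.}
We first check that $i$ gets no value from goods of price zero in $(q,y)$. Let $y_{ig}>0$ and $v(g)>0$. For small $\varepsilon$ in the sequence we have $y^\varepsilon_{ig}>0$, and $q^\varepsilon_g>0$ because $w_\varepsilon(g)>0$. So $g$ is tight for $i$, who reports $v'$. This gives $v'(g)>0$, and therefore $q_g>0$. Consequently
\begin{equation}\label{eq:average}
v(y_i)=\sum_{g\,:\,q_gy_{ig}>0}q_gy_{ig}\cdot\frac{v(g)}{q_g}.
\end{equation}
The weights $q_gy_{ig}$ sum to one, so $v(y_i)\le\beta$.

\smallskip
\textbf{Step 2: every good $h$ that $j$ buys in $(q,y)$ satisfies $v(h)\ge\beta q_h$.}
Let $g$ attain the maximum defining $\beta$. For small $\varepsilon$ in the sequence, $i$ buys $g$ and $j$ buys $h$ in $(q^\varepsilon,y^\varepsilon)$. Tightness gives
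\[
\frac{v'(g)}{q^\varepsilon_g}\ge\frac{v'(h)}{q^\varepsilon_h}
\qquad\text{and}\qquad
\frac{v'(h)+\varepsilon v(h)}{q^\varepsilon_h}\ge\frac{v'(g)+\varepsilon v(g)}{q^\varepsilon_g}.
\]
Adding these inequalities and dividing by $\varepsilon$ yields $v(h)/q^\varepsilon_h\ge v(g)/q^\varepsilon_g$. Since $q_g,q_h>0$, we can take the limit.

\smallskip
\textbf{Step 3: $\alpha=\beta$.}
Suppose that $\alpha<\beta$, and let $H=\{g:p_g>q_g\}$. If $j$ buys $h$ in $(q,y)$, then $\alpha p_h\ge v(h)\ge\beta q_h>\alpha q_h$. Thus $s^q_j(H)=1$, and Lemma~\ref{lem:money}(b) with $D=\{i,j\}$ gives
\begin{equation}\label{eq:toomuch}
s^p_i(H)+s^p_j(H)>s^q_i(H)+1 .
\end{equation}
In particular, $j$ buys a good of $H$ in $(p,x)$. He reports $v'$ in both limit profiles, so by Lemma~\ref{lem:money}(a) all his tight goods in $(q,y)$ lie in $H$. In $(q,y)$, agent $i$ has the same tight goods as $j$. Hence $s^q_i(H)=1$. The right-hand side of \eqref{eq:toomuch} is then $2$, while the left-hand side is at most $2$, a contradiction.

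\smallskip
\textbf{Step 4: the lie is rigid.}
We now have $v(y_i)=\beta=\alpha$. By \eqref{eq:average}, every good that $i$ buys in $(q,y)$ satisfies $v(g)=\alpha q_g$. Let $C$ be the set of goods bought by $i$ or $j$ in $(q,y)$. Together with Step~2, we get
\begin{equation}\label{eq:sandwich}
\alpha q_g\le v(g)\le\alpha p_g\qquad\text{for all }g\in C .
\end{equation}
So $L=\{g:q_g>p_g\}$ is disjoint from $C$. If $L$ were non-empty, Lemma~\ref{lem:money}(b), with the two equilibria interchanged and $D=\{i\}$, would give $s^q_i(L)>0$. This is impossible, so $p\ge q$. Both price vectors sum to $n$, and hence $p=q$. It follows that $v(g)\le\alpha q_g$ for all $g$, with equality on $C$ by \eqref{eq:sandwich}. The condition on $v'$ holds with $\alpha'=v'(y_i)=v'(y_j)$.
\end{proof}

\subsection{Rigid Lies Are Not Profitable}\label{sec:rigid}

Rigidity is a condition on the single profile $(v',v',\vK)$. Nevertheless, it controls the gain against every report of $j$.

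\begin{lemma}\label{lem:rigid}
If the lie is rigid, then $\Delta(w)\le0$ for every valuation $w$ whose density is constant on each good of $M$.
\end{lemma}

\begin{proof}
Take $(q,y)$ and $C$ from Definition~\ref{def:rigid}. Rescaling changes neither the equilibria nor the sign of $\Delta$, so we may assume that $v\le q$ and $v'\le q$, with equality on $C$. Let $(p,x)$ and $(p',x')$ be equilibria containing the outputs at $(v,w,\vK)$ and $(v',w,\vK)$. For $r\in\{p,p'\}$, define
\[
\mu(r)=\min\{r_g/q_g : q_g>0\}.
\]
Then $q\le r/\mu(r)$, provided that $\mu(r)>0$. This is the case: a good with $q_g>0$ either is bought in $(q,y)$ by a known agent, or lies in $C$ and is valued by both $v$ and $v'$, so $r_g>0$. Also $\mu(r)\le1$, because $r$ and $q$ both sum to $n$.

We claim that the minimum is attained at a good of $C$. If $\mu(r)=1$, then $r=q$ and the claim is clear. Otherwise, the set $L$ of minimizers equals $\{g:q_g>\lambda r_g\}$ for some $\lambda\ge1$ slightly below $1/\mu(r)$. Lemma~\ref{lem:money}(b) with $D=\{i,j\}$ gives $s^q_i(L)+s^q_j(L)>0$, so $L$ meets $C$.

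Next we compute the utilities of $i$. She spends one unit and $v,v'\le q\le r/\mu(r)$. Hence her bundle in the equilibrium with prices $r$ is worth at most $1/\mu(r)$, under both $v$ and $v'$. At a minimizer $g\in C$ we have $v(g)=v'(g)=r_g/\mu(r)$, so by \eqref{eq:eq} her reported utility is at least $1/\mu(r)$. Therefore
\begin{equation}\label{eq:mu}
v(x_i)=\frac1{\mu(p)},\qquad v'(x'_i)=\frac1{\mu(p')},\qquad v(x'_i)\le\frac1{\mu(p')} .
\end{equation}

It remains to show that $\mu(p)\le\mu(p')$. Suppose not. Every good $g$ that $i$ buys in $(p',x')$ is tight for her, so
\[
\frac{p'_g}{\mu(p')}=v'(g)\le q_g\le\frac{p_g}{\mu(p)},
\]
and thus $p_g>p'_g$. The set $H=\{g:p_g>p'_g\}$ then satisfies $s^{p'}_i(H)=1$. Lemma~\ref{lem:money}(b) with $D=\{i\}$ gives $s^p_i(H)>1$, which is impossible. By \eqref{eq:mu}, we conclude that $v(x'_i)\le v(x_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nash}]
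Take a profitable lie with $n-2$ known agents and a report $w$ with $\Delta(w)>0$. Choose $M$ so that the densities of $v$, $v'$, $\vK$ and $w$ are all constant on each good. By Lemma~\ref{lem:rigid} the lie is not rigid, so by Lemma~\ref{lem:spoon} it has a wooden spoon. The degree is therefore at least $n-1$. Nash mechanisms are envy-free and Pareto optimal, so Proposition~\ref{prop:cake} below shows that the degree is not $n$.
\end{proof}

\minisec{Other Domains}
The only reports we constructed are the valuations $v'+\varepsilon v$, and these may be rescaled. The lower bound of $n-1$ therefore also holds if densities must be strictly positive, if valuations must be normalized, or if the resource is a fixed finite set of divisible goods. The last case covers, in terms of expected utility, every randomized mechanism for indivisible goods whose marginals maximize Nash welfare, such as the one in \cite{FSV20}.

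\section{A Framework for Indivisible Goods}\label{sec:indivisible}

We now let the designer choose among several acceptable allocations. Section~\ref{sec:template} shows how to turn this freedom into wooden spoons. Sections~\ref{sec:ef11} and~\ref{sec:ef1} apply the template to two fairness requirements.

\subsection{Planting Golden Tickets and Wooden Spoons}\label{sec:template}

Let $\Phi$ assign to each profile a non-empty set of acceptable allocations. We assume that this set is unchanged when a valuation is multiplied by a positive rational number. All properties defined in Section~\ref{sec:model} have this invariance.

\begin{definition}\label{def:sep}
Let $0\le k\le n-2$. We call $\Phi$ \emph{$k$-separating} if for every lie $(i,v,v',K,\vK)$ with $k$ known agents there are reports $\bw$ and allocations $A\in\Phi(v,\bw,\vK)$ and $B\in\Phi(v',\bw,\vK)$ with $v(A_i)>v(B_i)$.
\end{definition}

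We want $\bw$ to act as a golden ticket for the report $v$, by triggering $A$, and as a wooden spoon for $v'$, by triggering $B$. As in \cite{dKSTV25}, the special profiles of different agents must not interfere. We cannot keep them disjoint by prescribing all reports, because the known reports are arbitrary. We let the agent with the largest total value decide which instruction applies.

A \emph{card} is a tuple $(i,v,A,B)$ consisting of an agent, a valuation and two allocations. There are countably many cards. Fix a map $\mathrm{card}$ from the non-negative integers to the cards that takes every value infinitely often.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Mechanism $\tick_\Phi$.} \emph{Input:} reports $\mathbf{v}=(v_1,\dots,v_n)$.
\begin{enumerate}\itemsep0pt
\item Let $j$ maximize $v_j(M)$, breaking ties by index.
\item Let $(i,v,A,B)=\mathrm{card}(\lfloor v_j(M)\rfloor)$.
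\item If $v_i=v$, set $Z=A$ (golden ticket). Otherwise set $Z=B$ (wooden spoon).
\item If $Z\in\Phi(\mathbf{v})$, return $Z$. Otherwise return a fixed element of $\Phi(\mathbf{v})$.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:template}
$\tick_\Phi$ always returns an acceptable allocation. If $\Phi$ is $k$-separating, its RAT-degree is at least $k+1$.
\end{lemma}

\begin{proof}
Line~4 ensures the first claim. Given a lie with $k$ known agents, take $\bw$, $A$ and $B$ from Definition~\ref{def:sep}. Choose an integer $t$ with $\mathrm{card}(t)=(i,v,A,B)$ that exceeds the total value of each of $v$, $v'$, $\vK$ and $\bw$. Rescale the report of one unknown agent so that its total value is $t$. This changes neither set of acceptable allocations. That agent is selected in Line~1 at both profiles. The mechanism returns $A$ when $i$ reports $v$ and $B$ when she reports $v'$, so the rescaled reports are a wooden spoon.
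\end{proof}

Unlike a Nash mechanism, $\tick_\Phi$ depends on the scale of the reports. Its purpose is to establish which degrees are attainable.

\subsection{Degree $n-1$ for \EFoo{} and PROP1}\label{sec:ef11}

\begin{theorem}\label{thm:ef11}
For all $n\ge2$ and $m\ge1$, there is a deterministic fPO, PROP1 and \EFoo{} mechanism of RAT-degree at least $n-1$.
\end{theorem}

We obtain acceptable allocations by rounding equilibria, as do Barman and Krishnamurthy \cite{BK19}. Call an allocation $A$ \emph{balanced} if there are prices $p\ge0$ with $p(M)=n$ and numbers $U_a>0$ such that, for every agent $a$,
\begin{enumerate}\itemsep0pt
\item[(B1)] $v_a(g)\le U_ap_g$ for all $g$, with equality on $A_a$;
\item[(B2)] $p(A_a\cup\{g\})\ge1$ for some $g$ with $v_a(g)=U_ap_g$;
\item[(B3)] $p(A_a\setminus\{h\})\le1$ for some $h\in M$.
\end{enumerate}
A balanced allocation is fPO, by (B1) with weights $1/U_a$. With $g$ from (B2), we have $v_a(A_a\cup\{g\})\ge U_a$. Moreover, $U_a\ge v_a(M)/n$, and $U_a\ge v_a(A_b\setminus\{h\})$ for the good $h$ given by (B3) for $b$. So the allocation is also PROP1 and \EFoo.

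We use the following rounding result of Freeman, Shah and Vaish \cite{FSV20}, which refines that of Budish, Che, Kojima and Milgrom \cite{BCKM13}. We state it for the case in which every agent's values are replaced by the prices.

\begin{lemma}[\cite{FSV20}]\label{lem:round}
Let $(p,x)$ be an equilibrium in which all goods are fully allocated. Then $x$ is the expectation of a random allocation $Z$ such that, in every realization and for every agent $a$, we have $p(Z_a\cup\{g\})\ge1$ for some $g$ with $x_{ag}>0$, and $p(Z_a\setminus\{h\})\le1$ for some $h\in M$.
\end{lemma}

Since $Z_a$ contains only goods with $x_{ag}>0$, every realization is balanced. Goods of price zero can be assigned arbitrarily, so every profile has a balanced allocation.

\begin{proof}[Proof of Theorem~\ref{thm:ef11}]
Let $\Phi$ consist of the balanced allocations. By Lemma~\ref{lem:template}, it suffices to show that $\Phi$ is $(n-2)$-separating. Fix a lie with unknown agent $j$. Take an equilibrium $(p,x)$ of $(v,v',\vK)$, in which $i$ has valuation $v$ and $j$ has valuation $v'$, with rational prices and all goods fully allocated. Let $U=v(x_i)$ and let $Z$ be as in Lemma~\ref{lem:round}. Note that $p(Z_i)$ and $p(Z_j)$ both have expectation $1$.

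We let $j$ report the price vector itself, $w=p$. With $U_j=1$, the equalities in (B1) and (B2) then hold for him at every good. Hence every realization of $Z$ is balanced at $(v,p,\vK)$. If we exchange the bundles of $i$ and $j$, it becomes balanced at $(v',p,\vK)$.

Let $A$ be a realization with $p(Z_i)\ge1$, so that $v(A_i)\ge U$. Since $v\le Up$, it suffices to find an allocation $B$ that is balanced at $(v',p,\vK)$ and has $p(B_i)<1$.

\smallskip
\textbf{Case 1.} Some realization has $p(Z_j)<1$. Exchanging the bundles of $i$ and $j$ in it gives $B$.

\smallskip
\textbf{Case 2.} Every realization has $p(Z_j)=1$. Choose one with $p(Z_i)\le1$, and a good $g\in Z_j$ with $p_g>0$. Set $B_i=Z_j\setminus\{g\}$ and $B_j=Z_i\cup\{g\}$, and leave the other bundles unchanged. Then $p(B_i)<1$, which gives (B3) for $i$. Adding $g$ back gives (B2) for $i$. Agent $j$ satisfies (B2) because his bundle contains $Z_i$, and (B3) by removing $g$. Condition (B1) is preserved, so $B$ is balanced.
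\end{proof}

\subsection{Linear Degree for EF1}\label{sec:ef1}

Under EF1 we can no longer move a good from the liar to an opponent at will. We use many unknown agents instead. They take substantial bundles when $i$ lies, and accept at most one good each when she tells the truth.

\begin{theorem}\label{thm:ef1}
For all $n\ge2$ and $m\ge1$, there is a deterministic EF1 and fPO mechanism of RAT-degree at least $\lceil (n-1)/5\rceil$.
\end{theorem}

\begin{proof}
Let $\Phi$ consist of the EF1 and fPO allocations, and let $k=\lfloor (n-2)/5\rfloor$. Then $k+1=\lceil (n-1)/5\rceil$, so it suffices to show that $\Phi$ is $k$-separating. Fix a lie with $k$ known agents. There are at least $4k+1$ unknown agents. Let $T=\{g:v(g)>0\}$, and let $g^*$ be a most valuable good for $v$.

We say that an agent \emph{claims} $g$ if he reports value $1$ for $g$ and $0$ for all other goods. Such an agent's EF1 conditions hold in every allocation. So does any agent's EF1 condition towards a bundle with at most one good. Unknown agents who are given no other report below claim $g^*$.

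\smallskip
\textbf{Case 1: $|T|\le2k$.}
Here $k\ge1$. For each $g\in T$, designate an unknown agent who claims $g$. In $B$, give each good of $T$ to its designated agent, and divide $M\setminus T$ among $K\cup\{i\}$ in a way that is EF1 and fPO for the reports $v'$ and $\vK$. In $A$, give $g^*$ to $i$, give the other goods of $T$ to their designated agents, and divide $M\setminus T$ among $K$ in an EF1 and fPO way.

In both allocations the goods of $T$ are held as singletons, and EF1 follows. A fractional allocation that hurts nobody must leave each claimed good with a claimant who holds it. In the case of $A$, it must then also leave $g^*$ with $i$. Any improvement would thus improve the division of $M\setminus T$, so both allocations are fPO. Finally, $v(A_i)=v(g^*)>0=v(B_i)$.

\smallskip
\textbf{Case 2: $|T|\ge2k+1$.}
Let $R\ni g^*$ consist of $2k+1$ most valuable goods for $v$, and let $\gamma>0$ be the least value in $R$. For each $g\in R$, designate an unknown agent who claims $g$. Call $2k$ further unknown agents \emph{sharers}.

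\smallskip
\emph{The reports.}
Consider an auxiliary instance with goods $M\setminus R$ and the following agents: $i$ with valuation $v'$, the known agents, and the sharers, each with valuation $v$. Let $B^0$ be EF1 and fPO in this instance. For each sharer $j$, put $S_j=B^0_j\cap T$. If $S_j$ is empty, he claims $g^*$. If $S_j$ is a singleton, he claims its good. If $|S_j|\ge2$, let $h_j$ be a good of $S_j$ of least $v$-value. He then reports $1$ for $h_j$, a small rational $\eta>0$ for each other good of $S_j$, and $0$ elsewhere. Let $H$ be the set of these goods $h_j$. We fix $\eta$ below.

\smallskip
\emph{The allocation $B$.}
Extend $B^0$ by giving each good of $R$ to its designated agent. Each unknown agent either claims a good or holds every good he values, so his EF1 conditions hold. Those of $i$ and the known agents follow from $B^0$. A fractional allocation that hurts nobody must leave $R$ and the sets $S_j$ with their holders. No unknown agent values any other good, so none of them can gain. A gain for $i$ or a known agent would give a Pareto improvement of $B^0$ in the auxiliary instance. Hence $B\in\Phi(v',\bw,\vK)$.

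\smallskip
\emph{The allocation $A$.}
Let $A^0$ be an EF1 and fPO division of $M\setminus H$ among $i$, with valuation $v$, and the known agents. Extend it by giving each $h_j$ to $j$. The other unknown agents get nothing. If $\eta\le1/m$, a sharer holding $h_j$ envies nobody, and so $A$ is EF1.

For fPO, take positive weights $\lambda_a$, for $a\in K\cup\{i\}$, that support $A^0$. Write $v_i=v$ and put $p_g=\max_{a\in K\cup\{i\}}\lambda_av_a(g)$ for all $g\in M$. Then $p_g>0$ on $T$, and $p$ does not depend on $\eta$. Give weight $p_g$ to each claimant of $g$, and weight $p_{h_j}$ to the holder of $h_j$. Choose $\eta\le1/m$ so that $\eta p_{h_j}\le p_g$ whenever $h_j$ is defined and $g\in S_j$. Every weighted value for a good $g$ is now at most $p_g$, and its holder attains $p_g$. Hence $A\in\Phi(v,\bw,\vK)$.

\smallskip
\emph{Comparing the values.}
Let $b=v(B_i)$. Goods outside $R$ are worth at most $\gamma$, so EF1 in the auxiliary instance gives $v(S_j)\ge b-\gamma$ for every sharer $j$. By the choice of $h_j$,
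\[
v(S_j\setminus H)\ge v(S_j)/2\ge (b-\gamma)/2 .
\]
Since $A^0$ is EF1, we can remove at most one good from each known agent's bundle so that each is worth at most $v(A_i)$ to $i$. The removed goods are worth at most as much as the $k$ best goods of $R$. The other $k+1$ goods of $R$ are worth at least $\gamma$ each. The sets $R$, $B_i$ and $S_j\setminus H$ are pairwise disjoint subsets of $M\setminus H$, so
\[
(k+1)\,v(A_i)\;\ge\;(k+1)\gamma+b+2k\cdot\frac{b-\gamma}{2}\;=\;(k+1)\,b+\gamma .
\]
Thus $v(A_i)>v(B_i)$, as required.
\end{proof}

\section{Impossibility Results}\label{sec:impossibility}

We first record that the degree in Theorem~\ref{thm:nash} is optimal. This follows from the theorem of Bu, Song and Tao \cite{BST23} that no deterministic cake-cutting mechanism for two agents is truthful and proportional, even for strictly positive piecewise constant densities.

\begin{proposition}\label{prop:cake}
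For $n\ge2$, every envy-free and Pareto optimal cake-cutting mechanism has RAT-degree at most $n-1$.
\end{proposition}

\begin{proof}
Suppose that such a mechanism is truthful. Fix reports for agents $3,\dots,n$ that vanish on $[0,1/2]$. Let agents $1$ and $2$ report densities that are positive on $[0,1/2]$ and zero elsewhere. Pareto optimality gives all of $[0,1/2]$ to these two agents, up to a null set. By envy-freeness, each gets at least half of her value for it. This is a truthful and proportional mechanism for two agents on $[0,1/2]$, contradicting \cite{BST23}.
\end{proof}

For indivisible goods, EF1 and fPO together leave too little freedom to plant wooden spoons once half of the agents are known.

\begin{theorem}\label{thm:upper}
Let $n\ge2$ and $m>3n/2$. Every deterministic EF1 and fPO mechanism has RAT-degree at most $\lceil n/2\rceil$.
\end{theorem}

\begin{proof}
Let there be $k=\lceil n/2\rceil$ known agents and $u=n-1-k$ unknown agents, so that $0\le u<k$. Take $u+1=\lfloor n/2\rfloor$ \emph{large} goods and $n+1$ \emph{small} goods. Any further goods have value zero under $v$, $v'$ and $\vK$. With $\beta=2n+3$, the values are as follows.
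\[
\begin{array}{l|cc}
 & \text{small good} & \text{large good}\\ \hline
\text{each known agent} & 1 & \beta\\
\text{true valuation } v & 2 & \beta\\
\text{report } v' & 1 & 2\beta
\end{array}
\]
Fix arbitrary reports of the unknown agents. We use two observations. Some bundle contains two small goods, so under EF1 none of these three valuations can receive value zero. Also, a known agent is indifferent between one small good and a $1/\beta$ fraction of a large good.

\smallskip
\textbf{If $i$ reports $v$, she gets no large good.}
Suppose that she holds one. If a known agent held a small good, $i$ could trade a $1/\beta$ fraction of her large good for it and gain, contradicting fPO. So the known agents hold no small goods. At most $u<k$ large goods remain for them. One of them therefore has value zero, contradicting EF1.

\smallskip
\textbf{If $i$ reports $v'$, she gets a large good.}
Suppose that she does not. Then she holds a small good. If a known agent held a large good, $i$ could trade her small good for a $1/\beta$ fraction of it and gain according to $v'$, contradicting fPO. So the $u+1$ large goods all belong to the $u$ unknown agents. This is impossible if $u=0$, and otherwise one of them holds two. Each known agent has value at most $n+1<\beta$, again contradicting EF1.

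\smallskip
Thus the true utility of $i$ is at most $2(n+1)$ when she reports $v$, and at least $\beta=2n+3$ when she reports $v'$. The lie is safe and profitable.
\end{proof}

This proof uses fractional trades, so it does not apply if Pareto optimality is required only among integral allocations. For that weaker requirement, Theorem~\ref{thm:ef1} still gives an EF1 mechanism of linear degree, and we leave open whether degree $n-1$ is attainable.

\end{document}
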